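\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Chern class inequality for non-uniruled varieties]
{A short proof of the Chern class inequality for non-uniruled varieties}
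\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rousseau and Taji extended Miyaoka's Chern class inequality, with an error term, to smooth non-uniruled varieties and to log-smooth pairs with pseudo-effective log canonical divisor. We give a short proof of their theorem. It also yields the sharper error term that they asked about, which is optimal for pairs.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the canonical divisor restricts the Chern classes of a complex projective manifold. For surfaces of general type this is expressed by the inequality $c_1^2\leq 3c_2$ of Miyaoka \cite{Miy77} and Yau \cite{Yau77}. In dimension $n$, Miyaoka \cite{Miy87} proved that
\begin{equation}\label{eq:Miyaoka}
\big(3c_2(X)-c_1^2(X)\big)\cdot H^{n-2}\geq 0
\end{equation}
whenever $K_X$ is nef and $H$ is ample. Rousseau and Taji \cite{RT22} then showed that, up to an error term coming from a Zariski decomposition, it is enough for $X$ to be non-uniruled.

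The aim of this article is to give a simpler proof of their theorem, in a stronger form. We work over $\bC$ and assume $n\geq 2$. By an \emph{$H$-surface} we mean a complete intersection of $n-2$ members of very ample multiples of $H$.

\begin{theorem}\label{thm:main}
Let $H$ be an ample divisor on a smooth projective non-uniruled variety $X$ of dimension $n$. Then $K_X=P+N$, where $P$ and $N\geq0$ are $\bQ$-divisors that restrict to the Zariski decomposition on a very general $H$-surface. They satisfy $P\cdot N\cdot H^{n-2}=0$ and
\begin{equation}\label{eq:main}
\big(3c_2(X)-c_1^2(X)\big)\cdot H^{n-2}\ \geq\ \frac12\Big(1-\frac3n\Big)N^2\cdot H^{n-2}\ \geq\ N^2\cdot H^{n-2}.
\end{equation}
If $K_X$ is nef, then $N=0$.
\end{theorem}

The class of $N$ is the one used in \cite{RT22}, and the inequality between the outer terms of \eqref{eq:main} is \cite[Thm.~1.1]{RT22}. The middle term is proposed as a question in \cite[\S4.3]{RT22}. It vanishes for $n=3$, so \eqref{eq:Miyaoka} holds on every smooth projective non-uniruled threefold.

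A smooth projective variety is non-uniruled if and only if its canonical divisor is pseudo-effective \cite{BDPP}. Theorem~\ref{thm:main} is therefore the case $D=0$ of the next result, which contains \cite[Thm.~1.2]{RT22}.

\begin{theorem}\label{thm:main2}
Let $H$ be an ample divisor on a projective log-smooth pair $(X,D)$ of dimension $n$, where $D$ has coefficients in $[0,1]\cap\bQ$ and $K_X+D$ is pseudo-effective. Then $K_X+D=P+N$, where $P$ and $N\geq 0$ are $\bQ$-divisors that restrict to the Zariski decomposition on a very general $H$-surface. They satisfy $P\cdot N\cdot H^{n-2}=0$ and
\begin{equation}\label{eq:main2}
\big(3\widehat c_2(X,D)-\widehat c_1^{\,2}(X,D)\big)\cdot H^{n-2}\ \geq\ \frac12\Big(1-\frac3n\Big)N^2\cdot H^{n-2}\ \geq\ N^2\cdot H^{n-2}.
\end{equation}
If $K_X+D$ is nef, then $N=0$.
\end{theorem}

The orbifold Chern classes $\widehat c_i$ are recalled in \S\ref{subsec:orb}.

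\subsection{Strategy of the proof}
Take $D=0$. The $\bQ$-twisted bundle $\Omega^1_X(-\frac1nN)$ has first Chern class $P$, and the first inequality in \eqref{eq:main} says exactly that
\[
6\ch_2\big(\Omega^1_X(-\tfrac1nN)\big)\cdot H^{n-2}\leq P^2\cdot H^{n-2}.
\]
The left-hand side is additive, so it can be estimated along a Harder--Narasimhan filtration. The use of this filtration is due to Miyaoka \cite{Miy87}. The idea of polarizing by $P\cdot H^{n-2}$, so that theorems of Langer and Campana--P\u{a}un apply, is due to Rousseau and Taji. We keep both and simplify the argument in four places.

First, the negative curves on a very general $H$-surface are cut out by prime divisors of $X$, by Bertini's theorem. So no Noether--Lefschetz theorem is needed.

Second, we perturb the polarization and leave the pair fixed. This removes the separate treatment of the general type case, the auxiliary boundary, and the continuity statements for $\sigma$-decompositions and orbifold Chern numbers. It also makes equivariant sheaves unnecessary.

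Third, the conormal bundle of an $H$-surface is negative. So Bogomolov--Sommese vanishing applies to the whole restricted cotangent bundle, and the transversality argument of \cite{RT22} can be dropped.

Fourth, the separate numerical estimates for the possible ranks and Kodaira dimensions of the destabilizing sheaf are replaced by the single line \eqref{eq:sum}.

Apart from textbook results, the proof of Theorem~\ref{thm:main2} uses only the statements in Section~\ref{sec:prelim}, all of which are also used in \cite{RT22}. Miyaoka's inequality for rank two bundles on surfaces, which is quoted there, is proved here.

\subsection{Related work}
For $n=2$ and reduced $D$, the inequality \eqref{eq:main2} is due to Miyaoka \cite{Miy84}. The device of twisting by a fraction of the negative part comes from that paper, and our Lemma~\ref{lem:two} is a condensed form of the argument of \cite{Miy77,Miy84}. Adding a small ample class to a nef polarization is also an idea of Miyaoka \cite{Miy87}. In higher dimensions, the coefficient $\frac12(1-\frac3n)$ was announced by Lu and Miyaoka \cite{LM97}, but their proof is reported to have gaps; see \cite[\S4.3]{RT22} and \cite[Rem.~8.2]{RT16}. Zariski decompositions with respect to a quadratic form, like the one in Section~\ref{sec:zariski}, appear in \cite{Bou04,BCK12}.

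For nef $K_X$, the inequality \eqref{eq:Miyaoka} was extended to klt varieties by Iwai--Matsumura--M\"uller \cite{IMM24}, with the help of Higgs sheaves, and to Fujiki's class by Iwai--Jinnouchi--Zhang \cite{IJZ26}. Langer \cite{Lan26} proves a Miyaoka-type inequality for reflexive sheaves with nef determinant on normal varieties. For big $K_X$, a different inequality, involving non-pluripolar products, is given in \cite{IJZ25}.

\section{Preliminaries}\label{sec:prelim}

On a smooth projective variety $X$ of dimension $n$ with a fixed ample divisor $H$, \emph{we omit the factor $H^{n-2}$ from now on}. Thus $\alpha\cdot\beta$ stands for $\alpha\cdot\beta\cdot H^{n-2}$, and $c_2(\sF)$ for $c_2(\sF)\cdot H^{n-2}$. Restriction to an $H$-surface multiplies all these numbers by the same positive integer.

\subsection{The positive cone and stability}
Set
\[
K^+=\{\alpha\in\N^1(X)_\bR \mid \alpha^2>0,\ \alpha\cdot H>0\}.
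\]
By the Hodge index theorem, every $A\in K^+$ satisfies $\alpha^2A^2\leq(\alpha\cdot A)^2$ for all $\alpha$. Moreover, if $\alpha^2>0$, then $\alpha\cdot A>0$ for $\alpha\in K^+$, and $\alpha\cdot A<0$ otherwise.

\begin{definition}
A \emph{polarization} is a rational class $A\in K^+$ such that $A\cdot\Gamma\geq0$ for every effective divisor $\Gamma$.
\end{definition}

The last condition means that the curve class $A\cdot H^{n-2}$ is movable in the sense of \cite[Def.~2.1]{CP19}. The $A$-slope of a torsion free sheaf $\sF$ of rank $r$ is $c_1(\sF)\cdot A/r$. Harder--Narasimhan filtrations exist for this slope \cite[Sect.~2]{GKP16}. We write $\Delta(\sF)=2rc_2(\sF)-(r-1)c_1^2(\sF)$.

\begin{theorem}[Bogomolov's instability theorem, {\cite[Thm.~3.4]{Lan04}}]\label{thm:Bog}
If $\sF$ is torsion free of rank $r$ and $\Delta(\sF)<0$, then it has a subsheaf $\sF'$ of some rank $r'>0$ with $c_1(\sF')/r'-c_1(\sF)/r\in K^+$. In particular, $\Delta(\sF)\geq0$ if $\sF$ is semistable for some polarization.
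\end{theorem}

\subsection{Logarithmic and orbifold cotangent bundles}\label{subsec:orb}

\begin{theorem}[Bogomolov--Sommese vanishing, {\cite{Bog79}, \cite[Cor.~6.9]{EV92}}]\label{thm:BS}
If $B$ is a reduced simple normal crossing divisor on a smooth projective surface $T$, then no big line bundle has a nonzero map to $\Omega^1_T(\log B)$.
\end{theorem}

Let $(X,D=\sum d_iD_i)$ be a projective log-smooth pair, with $d_i\in(0,1]\cap\bQ$. Choose a Kawamata cover $f\colon Y\to X$ adapted to $D$, as in \cite[Sect.~5]{CP19}. It is finite and Galois, $Y$ is smooth, the divisors $d_if^*D_i$ are integral, and $B=(f^*D)_{\mathrm{red}}$ has simple normal crossings. For $D=0$ take $f=\mathrm{id}$. The orbifold cotangent bundle is the kernel of the residue map:
\[
\Omega^1_{(Y,f,D)}=\ker\Big(f^*\Omega^1_X(\log\lceil D\rceil)\longrightarrow\bigoplus_i\sO_{(1-d_i)f^*D_i}\Big).
\]
It is a locally free subsheaf of $\Omega^1_Y(\log B)$ of rank $n$, with first Chern class $f^*(K_X+D)$. We always equip $Y$ with the ample divisor $f^*H$. The orbifold Chern numbers are
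\[
\widehat c_1^{\,2}(X,D)=(K_X+D)^2,\qquad \widehat c_2(X,D)=\frac{1}{\deg f}\,c_2\big(\Omega^1_{(Y,f,D)}\big),
\]
and they do not depend on $f$ \cite{GT22}.

\begin{theorem}[Campana--P\u{a}un, {\cite[Thm.~1.3]{CP19}}]\label{thm:CP}
If $K_X+D$ is pseudo-effective, then every torsion free quotient of $\Omega^1_{(Y,f,D)}$ has non-negative degree on $f^*\gamma$, for every movable curve class $\gamma$ on $X$.
\end{theorem}

\subsection{Zariski decomposition on surfaces}\label{subsec:zar}
By \cite{Fuj79}, a pseudo-effective $\bQ$-divisor on a smooth projective surface $S$ is uniquely a sum $P_S+N_S$ of $\bQ$-divisors with the following properties: $P_S$ is nef, $N_S=\sum\nu_iC_i$ with $\nu_i>0$, the matrix $(C_i\cdot C_j)$ is negative definite, and $P_S\cdot C_i=0$ for all $i$. If the divisor is big, so is $P_S$. Negative definiteness has the usual consequence that
\begin{equation}\label{eq:neg}
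\text{a combination $G$ of the $C_i$ is effective if $G\cdot C_i\leq0$ for all $i$.}
\end{equation}

\section{Constructing polarizations via Zariski decomposition}\label{sec:zariski}

In this section we extend the Zariski decomposition from an $H$-surface to $X$, and approximate its positive part by polarizations orthogonal to its negative part.

\begin{proposition}\label{prop:zariski}
Let $K$ be a pseudo-effective $\bQ$-divisor on $X$ and $S$ a very general $H$-surface. Then $K=P+N$, where $P$ and $N\geq0$ are $\bQ$-divisors restricting to the Zariski decomposition of $K|_S$. Moreover, there are polarizations $A_t$, for rational $t>0$, such that
\[
A_t\cdot N=0,\qquad 0\leq P\cdot A_t\leq A_t^2,\qquad \lim_{t\to0}A_t=P.
\]
\end{proposition}

\begin{proof}
Choose one effective $\bQ$-divisor in each class of $\N^1(X)_\bQ$ that contains one. The chosen divisors have countably many components in total. By Bertini's theorem, $S$ is smooth and each of these components restricts to a prime divisor on $S$. In particular, effective classes restrict to effective classes, and $K|_S$ is pseudo-effective. Write $K|_S=P_S+\sum\nu_iC_i$ as in \S\ref{subsec:zar}. Define $\theta_i\in\bQ$ by requiring that $H|_S+\sum\theta_iC_i$ be orthogonal to every $C_j$. By \eqref{eq:neg} we have $\theta_i\geq0$, so this divisor is nef.

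Fix a rational $\varepsilon>0$ with $\nu_i>\varepsilon\theta_i$ for all $i$. Let $G$ be the chosen divisor in the big class $K+\varepsilon H$. Write $G|_S=\sum g_iC_i+G'$, where $G'\geq0$ contains no $C_i$. For every $j$,
\[
\sum_i(g_i-\nu_i+\varepsilon\theta_i)\,C_i\cdot C_j=-G'\cdot C_j\leq0 .
\]
By \eqref{eq:neg} we get $g_i\geq\nu_i-\varepsilon\theta_i>0$. Hence $C_i=\Gamma_i|_S$ for some component $\Gamma_i$ of $G$. Now set
\[
N=\sum\nu_i\Gamma_i,\qquad P=K-N,\qquad A_t=P+t\Big(H+\sum\theta_i\Gamma_i\Big).
\]
The restriction $A_t|_S$ is nef and orthogonal to the $C_i$. So $A_t\cdot\Gamma_i=0$, $A_t\cdot P\geq0$, and $A_t$ is non-negative on all effective classes of $X$. Finally, $H\cdot A_t\geq tH^2>0$ and $A_t^2=P\cdot A_t+tH\cdot A_t>P\cdot A_t$. This shows that $A_t\in K^+$ and completes the proof.
\end{proof}

\begin{remark}
The divisor $N$ does not depend on $S$. Indeed, suppose that another surface gives $K=P'+N'$, and write $N-N'=G-G'$ with $G,G'\geq0$ having no common component. Then $G\leq N$, so $G^2\geq G\cdot(G-G')=G\cdot(P'-P)=G\cdot P'\geq0$. Negative definiteness forces $G=0$, and $G'=0$ by symmetry. In \cite{RT22}, $N$ is defined as the unique numerical class restricting to the negative part on a very general $H$-surface of high degree. The two definitions therefore agree.
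\end{remark}

\section{The Chern class inequality}

\subsection{Bundles on surfaces}

\begin{definition}
A vector bundle $\sF$ on a smooth projective surface $S$ \emph{has no big lines} if, for every surjective morphism $\pi\colon T\to S$ from a smooth projective surface, no big line bundle on $T$ has a nonzero map to $\pi^*\sF$.
\end{definition}

This property passes to locally free subsheaves.

\begin{lemma}\label{lem:lines}
Let $B$ be a reduced simple normal crossing divisor on a smooth projective variety $Y$, with $H$ ample. If $S\subset Y$ is a general $H$-surface, then $\Omega^1_Y(\log B)|_S$ has no big lines.
\end{lemma}

\begin{proof}
Since $S$ is transverse to $B$, there is an exact sequence
\[
0\longrightarrow\bigoplus_{i=1}^{n-2}\sO_S(-m_iH)\longrightarrow\Omega^1_Y(\log B)|_S\longrightarrow\Omega^1_S(\log B|_S)\longrightarrow0,
\]
with $m_i>0$. Let $\pi\colon T\to S$ be surjective and $L$ a big line bundle on $T$. After blowing up $T$, we may assume that $B_T=\pi^{-1}(B)_{\mathrm{red}}$ has simple normal crossings. Then $\pi^*\Omega^1_S(\log B|_S)\subset\Omega^1_T(\log B_T)$ receives no nonzero map from $L$, by Theorem~\ref{thm:BS}. Neither does $\pi^*\sO_S(-m_iH)$, because $L+m_i\pi^*H$ is big.
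\end{proof}

\begin{lemma}[Miyaoka]\label{lem:two}
Let $\sF$ be a vector bundle of rank at most two, with no big lines, on a smooth projective surface $S$. Suppose that $c_1(\sF)$ is the sum of a big $\bQ$-divisor $M$ and an effective $\bQ$-divisor. Then $\sF$ has rank two and $M^2\leq3\Delta(\sF)$.
\end{lemma}

\begin{proof}
As $\det\sF$ is big, the rank is two. Replacing $M$ by its positive part does not decrease $M^2$, so we may assume that $M$ is nef and big. Write $\Delta=\Delta(\sF)$ and suppose that $M^2>3\Delta$.

Let $p\colon W\to S$ be the $\bP^1$-bundle of lines in $\sF$, with tautological line bundle $L\subset p^*\sF$. We use ordinary intersection numbers on $W$ and omit $p^*$ on divisors. The class $\eta=c_1(\sF)-2L$ has degree $2$ on the fibers. Since $p^*c_2(\sF)=L\cdot(c_1(\sF)-L)$, its square is $-\Delta$ times the class of a fiber. Hence
\[
(M+3\eta)^3=18(M^2-3\Delta)>0 .
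\]
The bundle $\sV_k=p_*\sO_W(3k\eta)\cong\Sym^{6k}\sF\otimes(\det\sF)^{-3k}$ is self-dual. For large and divisible $k$, the divisor $2kM-K_S$ has a section, so
\[
h^2(\sV_k(kM))=h^0(\sV_k(K_S-kM))\leq h^0(\sV_k(kM)).
\]
By Riemann--Roch, $2h^0(\sV_k(kM))\geq\chi\big(W,k(M+3\eta)\big)>0$ for such $k$. Thus there is a divisor $G\in|k(M+3\eta)|$.

We have $(M-3\eta)\cdot M\cdot G=0$. A component $p^{-1}(C)$ of $G$ lying over a curve contributes $-6M\cdot C\leq0$ to this number. As $G$ has positive degree on the fibers, it follows that some component $T$, of degree $e>0$ over $S$, satisfies $(M-3\eta)\cdot M\cdot T\geq0$. In other words, $\eta\cdot M\cdot T\leq\frac e3M^2$. Therefore
\[
(M-\eta)\cdot M\cdot T\geq\tfrac{2e}3M^2>0,\qquad (M-\eta)^2\cdot T\geq e\big(\tfrac13M^2-\Delta\big)>0 .
\]
Since $M$ is nef, Riemann--Roch shows that $M-\eta$ is big on a resolution of $T$. Then so is $2L=(M-\eta)+(c_1(\sF)-M)$. This is impossible, because $\sF$ has no big lines.
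\end{proof}

\subsection{The main estimate}
For a $\bQ$-divisor $Z$ and a torsion free sheaf $\sF$ of rank $r$, set
\[
q_Z(\sF)=2\ch_2\big(\sF(-Z)\big)=c_1^2(\sF)-2c_2(\sF)-2c_1(\sF)\cdot Z+rZ^2 .
\]
This number is additive in exact sequences, and
\begin{equation}\label{eq:q}
r\,q_Z(\sF)=\big(c_1(\sF)-rZ\big)^2-\Delta(\sF).
\end{equation}

\begin{proposition}\label{prop:key}
Let $Y$, $B$ and $H$ be as in Lemma~\ref{lem:lines}. Let $A$ be a polarization on $Y$, and $Z\geq0$ a $\bQ$-divisor with $A\cdot Z=0$. Let $\sE\subset\Omega^1_Y(\log B)$ be a locally free subsheaf whose torsion free quotients all have non-negative $A$-slope. Then
\[
3q_Z(\sE)\leq\frac{(c_1(\sE)\cdot A)^2}{A^2}.
\]
\end{proposition}

\begin{proof}
Rescale $A$ by a positive real number so that $A^2=1$. Let $\sQ_1\subset\sE,\ \sQ_2,\dots,\sQ_s$ be the graded pieces of the Harder--Narasimhan filtration. Denote their ranks by $r_i$ and their slopes by $\mu_1>\dots>\mu_s\geq0$. Put
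\[
q_i=q_Z(\sQ_i),\qquad M_i=c_1(\sQ_i)-r_iZ,\qquad \delta_i=M_i\cdot A=r_i\mu_i .
\]
By \eqref{eq:q}, Theorem~\ref{thm:Bog} and the Hodge index theorem,
\begin{equation}\label{eq:pieces}
r_iq_i\leq M_i^2\leq\delta_i^2,\qquad\text{and so}\qquad q_i\leq\mu_i\delta_i .
\end{equation}

\emph{Step 1: we have $3q_1\leq\delta_1^2$.} By \eqref{eq:pieces} we may assume that $q_1>0$ and $r_1\leq2$. Then $M_1^2>0$ and $M_1\cdot A\geq0$, so $M_1\in K^+$. Being saturated in $\sE$, the sheaf $\sQ_1$ is reflexive, hence locally free outside a set of codimension at least three. On a general $H$-surface $S$ it therefore restricts to a locally free subsheaf of $\Omega^1_Y(\log B)|_S$, which has no big lines by Lemma~\ref{lem:lines}. Moreover, $Z|_S$ is effective, and $M_1|_S$ is big by Riemann--Roch. Lemma~\ref{lem:two} and \eqref{eq:q} give $r_1=2$ and
\[
M_1^2\leq3\Delta(\sQ_1)=3M_1^2-6q_1 .
\]
Thus $3q_1\leq M_1^2\leq\delta_1^2$.

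\emph{Step 2: summation.} Put $a=\delta_1$ and $b=\delta_2+\dots+\delta_s$. For $i\geq2$ we have $\mu_i\leq\mu_1\leq a$ and $\mu_i\leq\delta_i\leq b$, so $3\mu_i\leq2a+b$. By Step 1 and \eqref{eq:pieces},
\begin{equation}\label{eq:sum}
3q_Z(\sE)\leq a^2+\sum_{i\geq2}3\mu_i\delta_i\leq a^2+(2a+b)b=(a+b)^2 .
\end{equation}
Since $a+b=c_1(\sE)\cdot A$, this is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}
Apply Proposition~\ref{prop:zariski} to $K=K_X+D$. Computing on the surface $S$, we find that $P\cdot N=0$ and $N^2\leq0$, and that $N=0$ if $K_X+D$ is nef. In particular, the second inequality in \eqref{eq:main2} holds.

Let $f\colon Y\to X$ be as in \S\ref{subsec:orb}. By the projection formula, $f^*A_t$ is a polarization on $Y$. By Theorem~\ref{thm:CP}, Proposition~\ref{prop:key} applies to
\[
\sE=\Omega^1_{(Y,f,D)},\qquad A=f^*A_t,\qquad Z=\tfrac1nf^*N .
\]
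Divide the resulting inequality by $\deg f$. Using $K\cdot N=N^2$ and $K\cdot A_t=P\cdot A_t$, we obtain
\[
3\Big(\widehat c_1^{\,2}(X,D)-2\widehat c_2(X,D)-\frac1nN^2\Big)\leq\frac{(P\cdot A_t)^2}{A_t^2}\leq P\cdot A_t .
\]
As $t\to0$, the right-hand side tends to $P^2=\widehat c_1^{\,2}(X,D)-N^2$. Hence
\[
6\widehat c_2(X,D)-2\widehat c_1^{\,2}(X,D)\geq\Big(1-\frac3n\Big)N^2,
\]
which is the first inequality in \eqref{eq:main2}. \qed

\subsection{A concluding remark}
The coefficient $\frac12(1-\frac3n)$ in Theorem~\ref{thm:main2} is optimal in every dimension. Let $X$ be the blow-up of an abelian $n$-fold at a point, and $D$ the exceptional divisor. Then $K_X+D\sim nD$, so $P\equiv0$, $N=nD$ and $N^2<0$.

In a chart $z_1=u_1$, $z_i=u_1u_i$ of the blow-up, the forms $dz_1/u_1,\dots,dz_n/u_1$ are a basis of $\Omega^1_X(\log D)$. Since the cotangent bundle of an abelian variety is trivial, this gives $\Omega^1_X(\log D)\cong\sO_X(D)^{\oplus n}$. Therefore, for every ample $H$,
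\[
3\widehat c_2(X,D)-\widehat c_1^{\,2}(X,D)=\Big(3\binom n2-n^2\Big)D^2=\frac12\Big(1-\frac3n\Big)N^2 .
\]

\end{document}
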